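\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\XX{\mathbb{X}}
\def\FF{\mathcal{F}}
\def\dd{\,\mathrm{d}}
\def\pf{\medskip\noindent{\it Proof.} }
\def\eop{\hfill$\square$\medskip}

\begin{document}
\title{Parameter Transmission: Poisson Channel with Dark Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real parameter is transmitted during time $T$ by the intensity of a Poisson
process, chosen freely between two positive levels $a^2<b^2$. We prove that the
smallest mean square error is $\exp\{-(b-a)^2T/6+o(T)\}$ when $b^2\le 16a^2$.
For every pair of levels we find the exponent of the $\alpha$-mean error for
all $\alpha$ above an explicit bound. In these cases quantization followed by
channel coding is optimal. The same formula fails for $\alpha$ below an
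explicit number $\alpha_*>1$. When $b/a$ is close to one, $\alpha_*$ is the
exact threshold.
\end{abstract}

\section{Introduction}

Suppose that a number $\vartheta\in[0,1]$ is sent to a receiver which counts
photons. The receiver observes a Poisson process on $[0,T]$ with intensity
$S(\vartheta,t)$, and the sender may use any family of signals satisfying
$$
a^2\le S(\vartheta,t)\le b^2,\qquad 0<a<b .
$$
The upper level expresses the peak power constraint. The lower level is the
{\sl dark current}, the rate of counts in the absence of a signal. For
$\alpha>0$ the best attainable accuracy is
$$
\mathcal R_\alpha(T)=\inf_{S}\ \inf_{\hat\vartheta}\
\sup_{\vartheta}\ \Ex_\vartheta|\hat\vartheta-\vartheta|^\alpha .
$$
The signals need not be smooth in $\vartheta$, so this risk decreases
exponentially. The problem is to find the exponent.

The simplest system quantizes $\vartheta$ to $e^{RT}$ levels and sends the level
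by a good code. Wyner (1988) showed that at low rates the best exponent of the
error probability is $e_0-R$, where $e_0=(b-a)^2/4$. Balancing the quantization
error against the decoding error suggests the {\sl separation formula}
\begin{equation}\label{sep}
\lim_{T\to\infty}-\frac1T\ln\mathcal R_\alpha(T)=\frac{\alpha}{1+\alpha}\;e_0 .
\end{equation}
The difficulty is in the converse. A decoding error between neighbouring levels
costs little, and a better system might make most of its errors of this kind.

For the white Gaussian channel, Burnashev (1984, 1985) proved the analogue of
\eqref{sep} for large $\alpha$, including $\alpha=2$. For the Poisson channel
without dark current ($a=0$), Burnashev and Kutoyants (2001) proved \eqref{sep}
for $\alpha\ge(1+\sqrt5)/2$. To our knowledge the exponent has not been found
for any $\alpha$ when $a>0$. The general bounds in the line of Ziv and Zakai
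(1969) and Merhav (2012, 2014) place the exponent of the mean square error only
between $2e_0/3$ and $e_0$.

In this work we study the case $a>0$. Put
$$
\alpha_*=\frac{2(b-a)^2}{(a+b)\,[\,b-a-a\ln(b/a)\,]}-1,\qquad
\alpha_1=\min\Big\{\max\Big(2,\frac b{2a}\Big),\ \frac{2b}a-\frac ab\Big\}.
$$
We show first that \eqref{sep} fails for $\alpha<\alpha_*$. Since
$\alpha_*>1$, it fails for the mean absolute error at every positive dark
current. The main results are converses. Formula \eqref{sep} holds for
$\alpha\ge\alpha_1$, which includes the mean square error when $b^2\le16a^2$.
If $b/a$ is close enough to one, it holds if and only if $\alpha\ge\alpha_*$.
We do not settle the mean square error for $b^2>16a^2$.

The converse uses two experiments. The first produces errors between distant
values of the parameter. The second shows that confusions between close values
do not reduce the probability of such errors. Each experiment consists of a
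tilted channel followed by a test between two signals, as in the straight-line
bound of Shannon, Gallager and Berlekamp (1967). In the second one the tilt
depends on the past output, a device known from bounds for channels with
feedback (Sheverdyaev (1982)).

\section{Preliminaries}

Let $\delta=b-a$, $c=(a+b)/2$ and $D(u,v)=u\ln(u/v)-u+v$. We have
\begin{equation}\label{id}
uD(v,u)+vD(u,v)=(u-v)^2 .
\end{equation}
For a random variable $r$ with values in $\{a,b\}$ and mean $y$, put
$$
V(y)=\mathop{\rm Var}r=(y-a)(b-y)=e_0-(y-c)^2,\qquad J(y)=\Ex D(r,y).
$$
The concave function $J$ is the gap between $y\ln y$ and its chord on $[a,b]$.
By the Hermite--Genocchi formula for divided differences and Jensen's
inequality, $J=\kappa V$ with
\begin{equation}\label{kap}
\kappa(y)=\frac12\,\Ex\,\frac1{t_1a+t_2y+t_3b}\ \ge\ \frac3{2(a+y+b)},
\end{equation}
where $(t_1,t_2,t_3)$ is uniform on the simplex. In particular
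$\kappa(b)=D(a,b)/\delta^2$, so that $(1+\alpha_*)\,c\,\kappa(b)=1$. The
inequality $\alpha_*>1$ is equivalent to $\ln(b/a)>2\delta/(a+b)$, which holds
for all $0<a<b$.

The rest of this section is needed only for the converses. Suppose that
$\mathcal R_\alpha(T)<e^{-\alpha RT}$ along a sequence $T\to\infty$, with $R>0$.
Let $n=\lfloor RT/\ln2\rfloor$ and use only the values $\vartheta=m2^{-n}$,
where the {\sl message} $m$ belongs to $\{0,\dots,2^n-1\}$. On
$\XX=[0,T]\times[0,1]$ define $r_m(t,s)=b$ if
$s\le(S(m2^{-n},t)-a^2)/(b^2-a^2)$, and $r_m(t,s)=a$ otherwise. A Poisson
process $X$ on $\XX$ with intensity $r_m^2$ projects to the original
observation. We thus have an estimator $\hat m=\hat m(X)$ with
\begin{equation}\label{good}
\Ex_m|\hat m-m|^\alpha\le1\qquad\text{for all }m,
\end{equation}
and a converse consists in proving that
\begin{equation}\label{goal}
(1+\alpha)\,n\ln2\le e_0T+o(T).
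\end{equation}

From now on $m$ is uniformly distributed. We write $\xi\lesssim\xi'$ if
$\Pb\{\xi>\xi'+\varepsilon T\}\to0$ for every $\varepsilon>0$, and
$\xi\approx\xi'$ if this holds in both directions. The notation
$\Pb(m\mid\FF)$ means the conditional probability of the realized value.
Markov's inequality gives two elementary facts. If $\FF\subset\FF'$, then
$-\ln\Pb(m\mid\FF')\lesssim-\ln\Pb(m\mid\FF)$. If a variable $\xi$ has at most
$N$ possible values given $\FF$, then $-\ln\Pb(\xi\mid\FF)\lesssim\ln N$.

We use the likelihood ratio formula for marked point processes (Br\'emaud
(1981), Chapter VIII). If a process has bounded predictable intensity $f$ under
$\Pb$ and $g$ under $\tilde\Pb$, with $\ln(f/g)$ bounded, then
$$
\ln\frac{\mathrm d\Pb}{\mathrm d\tilde\Pb}
=\sum_{\rm points}\ln\frac fg-\int(f-g).
$$
Under $\Pb$ this differs from $\int D(f,g)$ by a martingale. In all cases below
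its variance is $O(T)$.

\begin{lemma}\label{L1}
Let two messages $m,m'$, a point process $X$ and possibly other variables have a
joint law $\Pb$ which is invariant under the exchange of $m$ and $m'$. Suppose
that $\Pb$ has density $Z$ with respect to a law $\tilde\Pb$ under which $X$,
given $m$, is Poisson with intensity $r_m^2$. Let $Z'$ be $Z$ with $m$ and $m'$
exchanged. Then
$$
\alpha\ln|m-m'|\lesssim\max(\ln Z,\ln Z').
$$
\end{lemma}

\pf By \eqref{good}, $\Ex(|\hat m-m|^\alpha/Z)\le1$. Hence
$\alpha\ln|\hat m-m|\lesssim\ln Z$. The same holds for $m'$ and $Z'$, and it
remains to apply the triangle inequality. \eop

By {\sl pins} $\Pi$ we mean the following side information. Choose $l$ uniformly
in $\{0,\dots,N-1\}$, where $N=\lceil\sqrt T\rceil$. Choose $l$ independent
uniform points of $\XX$, and reveal the values of $r_m$ at these points. Pins
carry at most $N$ bits, so adding them changes $-\ln\Pb(m\mid\FF)$ by a term
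$\approx0$. The next lemma is the pinning lemma of Montanari (2008) and
Raghavendra and Tan (2012).

\begin{lemma}\label{L2}
Let $W$ be a random element, and let the number and positions of the pins be
independent of $(m,W)$. Put $\FF=\sigma(W,\Pi)$ and
$y(x)=\Ex(r_m(x)\mid\FF)$. If a random function $g$ with $|g|\le1$ is
conditionally independent of $m$ given $\FF$, then
$$
\Ex\Big|\int g\,(r_m-y)\dd x\Big|\le\sqrt{e_0}\;T^{7/8}.
$$
\end{lemma}

\pf Let $K_l(x,x')$ be the conditional covariance of $r_m(x)$ and $r_m(x')$
given $W$ and $l$ pins. One more pin at $x'$ lowers the expected conditional
variance of $r_m(x)$ by at least $K_l(x,x')^2/e_0$. The total decrease is at
most $e_0$. Therefore $\Ex\iint K_l^2\le e_0^2T^2/N$ for the random $l$. The
second moment of our integral is at most
$\Ex\iint|K_l|\le e_0T^2N^{-1/2}$. \eop

We shall use two consequences. Both have errors $O(T^{7/8})$ in $L^1$, so they
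may also be integrated over a bounded interval of time.

\begin{itemize}
\item[(a)] Under $\int\mathrm dx$, a bounded $\FF$-measurable function of
$r_m(x)$ may be replaced by its conditional expectation, because every function
on $\{a,b\}$ is affine. The same is true for a function of
$(r_m(x),r_{m'}(x))$, where $m'$ is a conditionally independent copy of $m$.
\item[(b)] Let $\FF\subset\FF'$ and $y'=\Ex(r_m\mid\FF')$. If $\Phi_x$ are
concave $\FF$-measurable functions with uniformly bounded derivatives, then
$\int\Phi_x(y')\dd x\lesssim\int\Phi_x(y)\dd x$. Indeed, bound $\Phi_x$ by its
tangent at $y(x)$, and note that $\int\Phi_x'(y)(y'-y)\dd x$ is the conditional
expectation of $\int\Phi_x'(y)(r_m-y)\dd x$ given $\FF'$.
\end{itemize}

To {\sl observe with dose} $w$ means to observe, during one unit of an auxiliary
time $t$, a Poisson process on $\XX$ with intensity $w(x)r_m(x)$ per unit time.
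Here the intensity is proportional to $r_m$, not to $r_m^2$. Consider several
such observations, each dose being bounded and known when its observation
starts. Let $\FF_t$ be the information at time $t$, and suppose that $\FF_0$
contains pins which are not used in choosing the doses. Let $y_t$ be the
predictable version of $\Ex(r_m\mid\FF_t)$. The Bayes formula and (a) give
\begin{equation}\label{inf}
\ln\frac{\Pb(m\mid\FF_t)}{\Pb(m\mid\FF_0)}
\approx\int_0^t\!\!\int w\,D(r_m,y_s)\dd x\dd s
\approx\int_0^t\!\!\int w\,J(y_s)\dd x\dd s .
\end{equation}

Finally, let $B_j=\lfloor m2^{-j}\rfloor$ for $0\le j\le n$. Thus $B_n$ is
constant and $B_0=m$.

\begin{lemma}\label{L3}
Let $W$ be a random element and $\eta\ge0$ a function of $m$. For each $j$, draw
$m'$ from the conditional law of $m$ given $(B_j,W)$. Put
$H_j=-\ln\Pb(m\mid B_j,W)$, and let $H_j'$ be the same quantity for $m'$.
Suppose that for every sequence $j=j_T$
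$$
\ln|m-m'|\lesssim j\ln2-(H_j-\eta)\quad
\text{on the event }\{H_j'\ge H_j\ge\eta\}.
$$
Then $H_n\lesssim\eta$.
\end{lemma}

\pf Fix $\varepsilon>0$. Divide the way from $n$ to $0$ into a bounded number of
steps from $j$ to $i$, with $(j-i)\ln2\le\varepsilon T/4$. Consider one step,
and let $\pi$ be the conditional law of $m$ given $(B_j,W)$.

On the event $\Omega_j=\{H_j\ge\eta+\varepsilon T/2\}$, the inequality
$H'_j\ge H_j$ implies $|m-m'|\le2^i$, up to an event of vanishing probability.
Hence on $\Omega_j$
$$
\pi\{k:|k-m|\le2^i\}\ge\pi\{k:\pi(k)\le\pi(m)\}-o_\Pb(1).
$$
The first term on the right is at most $t$ with probability at most $t$. The set
on the left lies in the union of the dyadic block of length $2^i$ containing $m$
and its two neighbours. With probability at least $1-3t$, the block of $m$
carries a fraction at least $t$ of the mass of this union. So on $\Omega_j$
$$
H_j-H_i=-\ln\Pb(B_i\mid B_j,W)=O_\Pb(1).
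$$
By induction over the steps, $H_0\ge H_n-O_\Pb(1)$ on the event
$\{H_n\ge\eta+\varepsilon T\}$. But $H_0=0$, so the probability of this event
tends to zero. \eop

\section{Layered signals}

\begin{theorem}\label{T1}
For every $\alpha>0$,
$$
\liminf_{T\to\infty}-\frac1T\ln\mathcal R_\alpha(T)
\ge\frac{\alpha}{1+\alpha}\,e_0 .
$$
The inequality is strict if $\alpha<\alpha_*$.
\end{theorem}

The first assertion is the usual random coding bound. For the second we use a
superposition code (Cover (1972)). Gallager's (1965) bound is applied to the
inner layer only, as in Kaspi and Merhav (2011).

\pf Split $[0,T]$ into $\lceil T^2\rceil$ equal slots, and record only whether
each slot is empty. Write a message as $m=m_1M_2+m_2$, where $0\le m_i<M_i$ and
$M_i=\lceil e^{R_iT}\rceil$. Fix $\varepsilon\in[0,1/2)$.

For each $m_1$ and each slot, draw a Bernoulli variable $\xi$ with mean
$1/(2-2\varepsilon)$. For each $m_2$, the intensity in this slot is $r^2$. Here
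$r=a$ if $\xi=0$, while if $\xi=1$ we take $r=a$ with probability $\varepsilon$
and $r=b$ otherwise. All choices are independent, and $\Ex r=c$.

Use maximum likelihood decoding, and denote the likelihood by $L$. Let $P_2$ be
the probability, averaged over the codes, that another message with the same
$m_1$ is at least as likely as the true one. Let $P_1$ be the same probability
for the messages with a different $m_1$. Then
$$
\Ex|\hat m-m|^\alpha\le(M_1M_2)^\alpha P_1+M_2^\alpha P_2 .
$$
The Bhattacharyya bound gives
$$
P_2\le M_2\exp\{-T\,\Ex\mathop{\rm Var}(r\mid\xi)+O(1)\}
=M_2\,e^{-T\varepsilon\delta^2/2+O(1)}.
$$
Take $R_2=\varepsilon\delta^2/(2+2\alpha)$. Then $M_2^\alpha P_2=O(1)$.

Let $0<\rho\le1$. For each wrong $m_1'$, bound the indicator of error by
$$
\Big(\sum_{m_2'}(L_{m_1'm_2'}/L_m)^{1/(2\rho)}\Big)^\rho ,
$$
and apply Jensen's inequality to the inner layer. The resulting expectation
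factors over the slots, and expanding each factor in the slot length gives
$$
P_1\le M_1M_2^\rho\,e^{-TE(\rho)+O(1)},\qquad
E(\rho)=\Ex r^2-c\,\Ex\big[\Ex(r^{1/\rho}\mid\xi)^\rho\big].
$$
We have $E(1)=e_0$ and
$$
E'(1)=c\,\Pb\{\xi=1\}\,J(b-\varepsilon\delta)
=c\,\kappa(b-\varepsilon\delta)\,\varepsilon\delta^2/2 .
$$
Put $\nu=E(\rho)-e_0+(1-\rho)R_2$. The choice $\varepsilon=0$, $\rho=1$ gives
$\nu=0$. If $\alpha<\alpha_*$, then $E'(1)<R_2$ for small $\varepsilon>0$, and
so $\nu>0$ for some $\rho<1$. In both cases take
$R=R_1+R_2=(e_0+\nu)/(1+\alpha)$. Then $\Ex|\hat m-m|^\alpha=O(1)$.

Choose a code for which this holds, and keep the better half of its messages.
Replace $\hat m$ by the nearest retained message, which at most doubles the
error. Renumber the retained messages in increasing order, which does not
increase distances. Uniform quantization of $\vartheta$ now gives the risk
$O(e^{-\alpha RT})$. \eop

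\section{Large powers}

\begin{theorem}\label{T2}
Formula \eqref{sep} holds for all $\alpha\ge\alpha_1$. In particular, if
$b^2\le16a^2$, then
$$
\lim_{T\to\infty}\frac1T\ln\mathcal R_2(T)=-\frac{(b-a)^2}6 .
$$
\end{theorem}

\pf By Theorem \ref{T1} it is enough to prove \eqref{goal}. We do this with the
help of two lemmas, stated in a form which will also serve in Section 5.

Fix $\tau\in(0,1)$ and a bounded measurable function $\gamma\ge1$ on $[a,b]$.
For a given $j$ consider the following experiment. Reveal $G=(B_j,\Pi)$, and
observe a process $Y_0$ with the constant dose $\tau c$. Let
$z=\Ex(r_m\mid G,Y_0)$. Draw $m'$ from the conditional law of $m$ given
$(G,Y_0)$. Finally, generate a Poisson process $U$ on $\XX$ with intensity
$(1-\tau)\gamma(z)r_mr_{m'}$. This experiment is symmetric in $m$ and $m'$.

For independent $r,r'\in\{a,b\}$ with mean $z$, put
$$
C(z)=\Ex D(\gamma(z)rr',r^2)=V(z)+z^2D(\gamma(z),1).
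$$

\begin{lemma}\label{L4}
Inequality \eqref{goal} follows from the two conditions
\begin{align}
&C(z)\le e_0-\frac{\alpha\tau}{1-\tau}\,cD(z,c)
&&\text{for all }z\in[a,b],\label{A}\\
&-\ln\Pb(m\mid m',G,Y_0,U)\lesssim0
&&\text{for every sequence }j=j_T.\label{B}
\end{align}
\end{lemma}

\pf Let $X$ be the union of $U$ and the projection of $Y_0$ on $\XX$. Define
$\tilde\Pb$ by giving $Y_0$ and $U$ the intensities $\tau r_m^2$ and
$(1-\tau)r_m^2$, and then drawing $m'$ from the kernel
$\Pb(\,\cdot\mid m,G,Y_0,U)$. We use the notation of Lemma \ref{L3} with
$W=(\Pi,Y_0)$. Put $\ell(z)=\Ex D(cr,r^2)$, where $r$ has mean $z$. By (a),
$$
\ln Z\approx\int[\tau\ell(z)+(1-\tau)C(z)]\dd x-H_j'-\ln\Pb(m'\mid m,G,Y_0,U).
$$
The last term is negligible by \eqref{B} and symmetry. So Lemma \ref{L1} gives,
on the event $\{H_j'\ge H_j\}$,
\begin{equation}\label{far}
\alpha\ln|m-m'|\lesssim\int[\tau\ell(z)+(1-\tau)C(z)]\dd x-H_j .
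\end{equation}
Given $G$, the message has at most $2^j$ values. Hence \eqref{inf} and (b) give
\begin{equation}\label{size}
j\ln2\gtrsim H_j+\tau c\int J(z)\dd x .
\end{equation}

The function $\Ex D(r,c)=J(z)+D(z,c)$ is affine in $z$. By \eqref{id},
$\ell(z)=e_0-c[J(z)+D(z,c)]$. Condition \eqref{A} therefore says that
\begin{equation}\label{Lam}
\tau\ell+(1-\tau)C-\alpha\tau cJ\le\Lambda,\qquad
\Lambda(z)=e_0-(1+\alpha)\tau c\,[J(z)+D(z,c)].
\end{equation}
Since $J(a)=J(b)=0$, it follows that $\Lambda(a)\ge0$ and $\Lambda(b)\ge0$. Put
$\eta=(1+\alpha)^{-1}\int\Lambda(r_m)\dd x$, so that $\eta\ge0$. From
\eqref{far}--\eqref{Lam} and (a) we obtain, on $\{H_j'\ge H_j\}$,
$$
\alpha\,(\ln|m-m'|-j\ln2)\lesssim(1+\alpha)(\eta-H_j).
$$
By Lemma \ref{L3}, $H_n\lesssim\eta$.

Let $L_m$ be the likelihood of $Y_0$ with respect to the Poisson process of
intensity $\tau c^2$, and let $\bar L$ be its average over the messages. Since
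$\Ex\bar L^{-1}\le1$, we have
$$
n\ln2=-\ln\Pb(m\mid Y_0)+\ln(L_m/\bar L)
\lesssim\eta+\tau c\int D(r_m,c)\dd x .
$$
The right-hand side equals $e_0T/(1+\alpha)$. \eop

We turn to condition \eqref{B}, which says that $m$ can be decoded when $m'$ is
known. Put
$$
A=\{x:r_{m'}(x)=b\},\qquad p=(z-a)/\delta .
$$
Given $A$, the process $U$ is an observation of $m$ with dose
$(1-\tau)\gamma(z)(a+\delta\mathbf 1_A)$. Choose nonnegative functions of $z$,
$$
w_1\le(1-\tau)\gamma(z)a,\qquad \Delta\le(1-\tau)\gamma(z)\delta .
$$
By splitting $U$ at random and discarding a part, we obtain observations $Y_1$
and $Y_2$ with doses $w_1$ and $w_2=\Delta\mathbf 1_A$. Put
$$
w_0=\tau c,\qquad u=w_0+w_1,\qquad d=u+w_2 .
$$
Let $Y_l$ run during the time interval $[l,l+1]$, on which we write $w=w_l$.
Reveal $A$ at time 1.

For a given $i$, let $\FF_0$ be generated by $G$, $B_i$ and new pins $\Pi'$. Let
$\FF_t$ and $y_t$ be the corresponding filtration and conditional means. For
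$t\le2$, the function $y_t$ is conditionally independent of $m'$ given
$(G,Y_0)$. Lemma \ref{L2}, applied to $m'$, gives a third rule.

\begin{itemize}
\item[(c)] Under $\int\mathrm dx$, the indicator $\mathbf 1_A$ may be replaced
by $p$ when it multiplies a bounded function of $z$ and $y_t$, with $t\le2$.
\end{itemize}

Call a predictable function $\lambda_t(x)\ge0$ {\sl admissible} if
$\lambda_ty_t\le1$ and $\sigma=\int_0^3\lambda_tw\dd t\le1$ at every $x$. Put
$$
\Gamma=\int_0^3\!\!\int w\,\big[(\alpha+\lambda_ty_t)J(y_t)
-\lambda_tV(y_t)\big]\dd x\dd t-\int(1-\sigma)V(y_3)\dd x .
$$

\begin{lemma}\label{L5}
Suppose that for all sequences $j=j_T$ and $i=i_T$ there is an admissible
$\lambda$ with $\Gamma\gtrsim0$. Then \eqref{B} holds.
\end{lemma}

\pf Mark each point $(x,t)$ of $Y_0,Y_1,Y_2$ with probability
$\lambda_t(x)y_t(x)$. The marks do not change the conditional law of $m$. Draw
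$m''$ from this law at time 3. Generate a further Poisson process on $\XX$ with
intensity $(1-\sigma)r_mr_{m''}$. Let $X$ be the union of this process and the
projections of the marked points. The construction is symmetric in $m$ and
$m''$.

Under $\tilde\Pb$, give the marked points the intensity $\lambda wr_m^2$ instead
of $\lambda wy_tr_m$. Give the last process the intensity $(1-\sigma)r_m^2$.
Keep the intensity of the unmarked points, and keep all other rules of the
construction as functions of the past. At each $x$ the intensities contributing
to $X$ now add up to exactly $r_m^2(x)$. Hence for bounded $f\ge0$ the
exponential martingale gives
$$
\tilde\Ex\Big(\exp\Big\{-\sum_{x\in X}f(x)\Big\}\ \Big|\ m\Big)
=\exp\Big\{-\int(1-e^{-f})\,r_m^2\dd x\Big\}.
$$
So $X$ is Poisson with intensity $r_m^2$, and Lemma \ref{L1} applies.

For independent $r,r'$ with mean $y$ we have $\Ex D(yr,r^2)=V(y)-yJ(y)$ and
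$\Ex D(rr',r^2)=V(y)$. By (a) and symmetry,
$$
\ln Z\approx\ln Z'\approx
\int_0^3\!\!\int\lambda_tw\,[V(y_t)-y_tJ(y_t)]\dd x\dd t
+\int(1-\sigma)V(y_3)\dd x .
$$
The right-hand side is $\alpha\int_0^3\!\int wJ(y_t)\dd x\dd t-\Gamma$. Now
Lemma \ref{L1} and \eqref{inf} give
$$
\ln|m-m''|\lesssim\int_0^3\!\!\int wJ(y_t)\dd x\dd t
\lesssim i\ln2+\ln\Pb(m\mid\FF_3).
$$
Apply Lemma \ref{L3} with $\eta=0$ and $W=(G,\Pi',A,Y_0,Y_1,Y_2)$, the level
being $i$. It yields $-\ln\Pb(m\mid W)\lesssim0$. Removing $\Pi'$ and restoring
$m'$ and $U$, we obtain \eqref{B}. \eop

We can now prove the theorem. Take
$$
\tau=\frac1{1+\alpha},\qquad\gamma(z)=\max(1,c/z).
$$
By \eqref{id}, $V(z)=e_0-cD(z,c)-zD(c,z)$. Thus \eqref{A} holds, with equality
when $z\le c$. Take further
$$
w_1=(1-\tau)\gamma a,\qquad
\Delta=\min\{(1-\tau)\gamma\delta,\ b-u\},\qquad\lambda=1/b .
$$
Then $a\le u\le c$ and $\sigma=d/b\le1$, so $\lambda$ is admissible. Put
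$$
k=\min_{a\le y\le b}\,(\alpha+y/b)\,\kappa(y).
$$
We shall check below that
\begin{equation}\label{two}
kc\ge1,\qquad u\,(k-p/b)\ge1-p .
\end{equation}
Assume this for the moment. Then $k>1/b$, and
$$
\Gamma\ge(k-1/b)\int_0^3\!\!\int wV(y_t)\dd x\dd t-\int(1-d/b)V(y_3)\dd x .
$$
By (b) we may replace $y_t$ by $y_2$ for $t\le2$, and by $y_3$ for $t\ge2$. With
$h=1-u/b-k\Delta$ this gives
$$
\Gamma\gtrsim\int\Big\{(k-1/b)\,uV(y_2)
-\big[(1-u/b)\mathbf 1_{A^c}+h^+\mathbf 1_A\big]V(y_3)\Big\}\dd x .
$$
Replace $y_3$ by $y_2$ using (b), and then $\mathbf 1_A$ by $p$ using (c). The
coefficient of $V(y_2)$ becomes
$$
u(k-p/b)-(1-p)\quad\text{if }h\le0,\qquad\quad
k(u+p\Delta)-1\quad\text{if }h>0 .
$$
If $h>0$, then $\Delta<b-u$, and so $u+p\Delta=\tau c+(1-\tau)\gamma z\ge c$.
In both cases the coefficient is nonnegative by \eqref{two}. Thus
$\Gamma\gtrsim0$, and Lemmas \ref{L5} and \ref{L4} give \eqref{goal}.

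It remains to check \eqref{two}. Suppose first that $\alpha\ge2b/a-a/b$. By
\eqref{kap}, $k\ge(\alpha+a/b)/(2b)\ge1/a$. Since $a\le u\le b$, both
inequalities follow.

Suppose now that $\alpha\ge\max(2,b/(2a))$. The inequalities are invariant under
scaling, so let $b=1$. The ratio $(\alpha+y)/(a+y+1)$ is decreasing in $y$, and
\eqref{kap} gives
$$
k\ge\frac{3(1+\alpha)}{2(2+a)} .
$$
Hence $kc\ge9/8$. For $p\ge1/2$, the value $u$ is constant and
$u(k-p)-(1-p)$ increases with $p$. So we may assume that $p\le1/2$. Then
$u=c(1+\alpha a/z)/(1+\alpha)$ with $z=a+p(1-a)$, and
$$
u(k-p)\ge\Big(1+\frac{\alpha a}z\Big)\cdot\frac{1+a}2
\Big(\frac3{2(2+a)}-\frac p{1+\alpha}\Big).
$$
The first factor is nondecreasing in $a$. The second is positive, and it is
nondecreasing because $3/(2(2+a)^2)\ge1/6\ge p/(1+\alpha)$. We may therefore
take $a=1/(2\alpha)\le1/4$. In this case $z\le(1+3p)/4$, and
$$
\frac{3(1+a)}{4(2+a)}\ge\frac38+\frac a6,\qquad\frac{1+a}{2(1+\alpha)}\le a .
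$$
Consequently
$$
u(k-p)\ge\frac{3(1+p)}{1+3p}\Big[\frac38+a\Big(\frac16-p\Big)\Big].
$$
For $p\le1/6$ the bracket is at least $3/8$, and the required inequality reduces
to $24p^2-7p+1\ge0$. For $p\ge1/6$ the bracket is at least $5/12-p/4$, and the
inequality reduces to $(3p-1)^2\ge0$. Both are true. \eop

\noindent{\it Remark.} The mean dose in Lemma \ref{L5} is at least $c$, but the
part $w_2$ is given only on $A$. The information needed to decode $m$ might lie
outside $A$. Rule (c) limits this effect: at time 2 the remaining uncertainty
is distributed independently of $A$. The second inequality in \eqref{two} is
the price of this argument, and it causes the restriction $b\le4a$.

\section{Low contrast}

When the two levels are close, a better choice of $\lambda$ closes the gap
between Theorems \ref{T1} and \ref{T2}.

\begin{theorem}\label{T3}
There is a constant $\rho_0>1$ such that, whenever $b/a\le\rho_0$, formula
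\eqref{sep} holds if and only if $\alpha\ge\alpha_*$.
\end{theorem}

\pf The necessity is contained in Theorem \ref{T1}. A change of the unit of time
allows us to take $b=1$, so $\delta$ is a small fixed number. By Theorem
\ref{T2} we need only consider
$\alpha_*\le\alpha\le2/a-a=1+O(\delta)$. All terms $O(\cdot)$ in this proof have
absolute constants.

Take $\tau=2/5$. Let $\gamma(z)=1$ for $z\ge c$, and let
$$
\gamma(z)\,z=c+(c-z)/8\qquad\text{for }z<c .
$$
For $z\ge c$, condition \eqref{A} follows from \eqref{id}, since
$\alpha\tau/(1-\tau)=2\alpha/3\le1$. For $z<c$ we have
$$
z^2D(\gamma,1)\le\frac{81}{128}(c-z)^2,\qquad
\frac{2\alpha}3\,cD(z,c)\le\Big(\frac13+O(\delta)\Big)(c-z)^2 .
$$
Since $81/128+1/3<1$, condition \eqref{A} holds again.

Choose the doses so that the mean of $d$ is exactly $c$:
$$
u=\min\{c,\ \tau c+(1-\tau)\gamma a\},\qquad\Delta=(c-u)/p,
$$
with $\Delta=0$ if $u=c$. This is allowed because $\gamma z\ge c$. Note that
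$w_1\ge3a/5$ and $u\ge a+\delta/5$. On $A$ we have $d-c=(c-u)(1-p)/p$. For
$p\ge1/2$ this is at most $3\delta/10$. For $p<1/2$ and $u<c$ it equals
$$
\frac{3\delta}5(1-p)\Big(\gamma+\frac18-\frac1{16p}\Big)
\le\frac{3\delta}5\Big(\frac{19}{16}-\frac{3\sqrt2}8+O(\delta)\Big)
\le\frac{2\delta}5 .
$$
Thus everywhere
\begin{equation}\label{range}
\delta/10\le1-d\le4\delta/5 .
\end{equation}

Let $\lambda_t=1$ outside the interval $[1,2]$. On this interval put
$$
\lambda_t=1+\frac{\beta_t}{w_1},\qquad
\beta_t=\frac7{10}\,(1-d)\,\frac{1-y_t}\delta .
$$
Then $\sigma=d+\int_1^2\beta_t\dd t\le1$. The inequality $\lambda_ty_t\le1$
follows from $\frac7{10}(1-d)\le\delta w_1$, which holds by \eqref{range} for
small $\delta$. So $\lambda$ is admissible.

Since $\Gamma$ increases with $\alpha$, it is enough to show that
$\Gamma\gtrsim0$ with $\alpha_*$ in place of $\alpha$. Put
$$
F(y)=(\alpha_*+y)J(y)-V(y)=f(y)V(y),\qquad f(y)=(\alpha_*+y)\kappa(y)-1 .
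$$
By \eqref{kap}, $\kappa=1/2+O(\delta)$, $\kappa'=-1/6+O(\delta)$ and
$\kappa''=O(1)$. Hence $f'=1/6+O(\delta)$ and $f''=O(1)$. Also
$f(1)=1/c-1=\delta/2+O(\delta^2)$. Writing $y=a+q\delta$, we find
$$
F''(y)=-\frac\delta3(1+3q)+O(\delta^2).
$$
So $F$ is concave and $F''=O(\delta)$.

By (b), the contribution of the interval $[0,1]$ to $\Gamma$ is
$\gtrsim\int w_0F(y_t)\dd x$ for every $t\in[1,2]$. The contribution of $[2,3]$
is $\gtrsim\int w_2F(y_3)\dd x$. Therefore
$$
\Gamma\gtrsim\int_1^2\!\!\int\Big\{uF(y_t)+\beta_t[\,y_tJ(y_t)-V(y_t)]
-\Phi_t(y_3)\Big\}\dd x\dd t,
$$
where
$$
\Phi_t(y)=(1-d-\beta_t)V(y)-w_2F(y).
$$
By \eqref{range}, $1-d-\beta_t\ge3\delta/100$, whereas $w_2F''=O(\delta^2)$.
Hence $\Phi_t$ is concave. Its coefficients are $\FF_t$-measurable, so (b)
allows us to replace $\Phi_t(y_3)$ by $\Phi_t(y_t)$. The integrand becomes
$$
\big[\,d(\alpha_*+y_t)+\beta_ty_t\big]J(y_t)-V(y_t).
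$$
This is affine in $d$, and by (c) we may replace $d$ by $c$. We obtain
$$
\Gamma\gtrsim\int_1^2\!\!\int[\Psi(y_t)-1]\,V(y_t)\dd x\dd t,\qquad
\Psi(y)=\kappa(y)\Big[c(\alpha_*+y)+\frac7{20}\,y(1-y)\Big].
$$
By the definition of $\alpha_*$, $\Psi(1)=1$. Moreover
$$
\Psi'(y)=-\frac13+\frac{13}{40}+O(\delta)<0 .
$$
So $\Psi\ge1$ on $[a,1]$, and $\Gamma\gtrsim0$. Lemmas \ref{L5} and \ref{L4}
complete the proof. \eop

\section{Numerical values}

The two thresholds depend only on the contrast $b^2/a^2$. The table gives some
values, computed from their definitions. Formula \eqref{sep} is false below the
first threshold and true from the second on.

\begin{center}
\begin{tabular}{c|ccccc}
$b^2/a^2$ & 1.21 & 2 & 4 & 16 & 100\\ \hline
$\alpha_*$ & 1.03 & 1.10 & 1.17 & 1.23 & 1.20\\
$\alpha_1$ & 1.29 & 2 & 2 & 2 & 5
\end{tabular}
\end{center}

Both thresholds tend to one as the contrast tends to one. The threshold
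$\alpha_*$ also tends to one as the dark current vanishes, while $\alpha_1$
grows like $b/(2a)$.

\section{Discussions}

We have found the exponent for every positive dark current when $\alpha$ is
large (Section 4), and the exact range of validity of the separation formula at
low contrast (Section 5). The constant $\rho_0$ was not computed.

We conjecture that $\alpha_*$ is the threshold at every contrast. This would in
particular settle the mean square error for $b^2>16a^2$. Our proof does not
reach this range, and it does not recover the result of Burnashev and Kutoyants
for $a=0$. For $\alpha<\alpha_*$ the value of the exponent is unknown. Theorem
\ref{T1} suggests that the optimal signals there have several layers.

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Br\'emaud, P. (1981). {\it Point Processes and Queues}. Springer, New
York.
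\item Burnashev, M. V. (1984). A new lower bound for the $\alpha$-mean error of
parameter transmission over the white Gaussian channel. {\it IEEE Trans. Inform.
Theory} {\bf 30}, 23--34.
\item Burnashev, M. V. (1985). On the minimum attainable mean-square error for
parameter transmission over the white Gaussian channel. {\it Probl. Inform.
Transm.} {\bf 21}.
\item Burnashev, M. V. and Kutoyants, Yu. A. (2001). On minimal $\alpha$-mean
error parameter transmission over a Poisson channel. {\it IEEE Trans. Inform.
Theory} {\bf 47}, 2505--2515.
\item Cover, T. M. (1972). Broadcast channels. {\it IEEE Trans. Inform. Theory}
{\bf 18}, 2--14.
\item Gallager, R. G. (1965). A simple derivation of the coding theorem and some
applications. {\it IEEE Trans. Inform. Theory} {\bf 11}, 3--18.
\item Kaspi, Y. and Merhav, N. (2011). Error exponents for broadcast channels
with degraded message sets. {\it IEEE Trans. Inform. Theory} {\bf 57}, 101--123.
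\item Merhav, N. (2012). On optimum parameter modulation--estimation from a
large deviations perspective. {\it IEEE Trans. Inform. Theory} {\bf 58},
7215--7225.
\item Merhav, N. (2014). Exponential error bounds on parameter
modulation--estimation for discrete memoryless channels. {\it IEEE Trans.
Inform. Theory} {\bf 60}, 832--841.
\item Montanari, A. (2008). Estimating random variables from random sparse
observations. {\it European Trans. Telecommunications} {\bf 19}, 385--403.
\item Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global
cardinality constraints using SDP hierarchies. {\it Proc. 23rd ACM--SIAM Symp.
Discrete Algorithms}, 373--387.
\item Shannon, C. E., Gallager, R. G. and Berlekamp, E. R. (1967). Lower bounds
to error probability for coding on discrete memoryless channels, I and II.
{\it Inform. Control} {\bf 10}, 65--103 and 522--552.
\item Sheverdyaev, A. Yu. (1982). Lower bound for error probability in a
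discrete memoryless channel with feedback. {\it Probl. Inform. Transm.}
{\bf 18}.
\item Wyner, A. D. (1988). Capacity and error exponent for the direct detection
photon channel, I and II. {\it IEEE Trans. Inform. Theory} {\bf 34},
1449--1471.
\item Ziv, J. and Zakai, M. (1969). Some lower bounds on signal parameter
estimation. {\it IEEE Trans. Inform. Theory} {\bf 15}, 386--391.
\end{list}

\end{document}
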